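\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob2}{Problem}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DAT}{\mathrm{DAT}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{ON THE DISCREPANCY OF STEINHAUS TRIANGLES AND THE PROBLEM OF MOLLUZZO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sequence of length $m$ in $\Zn$ generates, by Pascal's rule, a \textit{Steinhaus triangle} with $\binom{m+1}{2}$ entries. Its \textit{discrepancy} is the largest difference between the multiplicity of a residue and the average multiplicity. Molluzzo asked in 1976 whether discrepancy $0$ is attained whenever $m$ is \textit{admissible}, that is, whenever $n$ divides $\binom{m+1}{2}$. Two counterexamples are known, and the published constructions for a general modulus require $n$ to divide $m$ or $m+1$. In this paper, we solve the problem up to a small error, with no assumption on the size of $m$. For every odd $n\geq3$, we construct one infinite sequence all of whose blocks, of all lengths, generate triangles of discrepancy $O(\log n\log\log n)$. This statement is optimal up to the factor $\log\log n$. If $n$ is prime to $6$ and $m\not\equiv1\pmod3$ is admissible, we obtain a discrepancy bounded by an absolute constant. If $n$ is an odd prime power, we obtain discrepancy at most $1$ for every admissible length. Finally, for every odd prime $p$, we construct an exactly balanced triangle modulo $p$ of the smallest admissible length $p-1$.
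\end{abstract}

\section{Introduction}

Let $X=(x_1,\ldots,x_m)$ be a sequence in $\Zn$. Its \textit{derived sequence} is
$$
\partial X=(x_1+x_2,\ldots,x_{m-1}+x_m),
$$
and its \textit{Steinhaus triangle} $\Delta X$ is the multiset formed by the terms of $X,\partial X,\ldots,\partial^{m-1}X$. Writing $\m_{\Delta X}(x)$ for the multiplicity of $x$ in $\Delta X$, we define the \textit{discrepancy}
$$
D(\Delta X)=\max_{x\in\Zn}\left|\m_{\Delta X}(x)-\frac1n\binom{m+1}{2}\right|.
$$
The sequence $X$ is \textit{balanced} when $D(\Delta X)=0$. An example is shown in Figure~\ref{fig1}. Balanced sequences can only exist when $n$ divides $\binom{m+1}{2}$, and such a length $m$ is called \textit{admissible}.

\begin{figure}[!h]
$$
\begin{array}{ccccccccccc}
5&&4&&6&&1&&3&&2\\
&2&&3&&0&&4&&5&\\
&&5&&3&&4&&2&&\\
&&&1&&0&&6&&&\\
&&&&1&&6&&&&\\
&&&&&0&&&&&
\end{array}
$$
\caption{\label{fig1}The balanced triangle of Theorem~\ref{thmprime} in $\Z/7\Z$}
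\end{figure}

Steinhaus \cite{St} asked whether every admissible length is attained for $n=2$, and Harborth \cite{Ha} proved that it is. The question for an arbitrary modulus comes from \cite{Mo}.

\begin{prob}[Molluzzo, 1976]
Does $\Zn$ admit a balanced sequence of every admissible length?
\end{prob}

The answer is positive for the powers of $3$ \cite{Ch08}, for $n=4$ \cite{CE}, for $n=5$ \cite{Ba,ChT} and for $n=7$ \cite{ChT}. It is negative in general, since exhaustive search rules out $(m,n)=(5,15)$ and $(6,21)$ \cite{ChT}. For odd $n$, Chappelon obtained infinitely many balanced sequences from arithmetic progressions \cite{Ch08}, and then reached all lengths $m\equiv0\pmod n$ and $m\equiv-1\pmod{3n}$ \cite{Ch11}. More recently, he reached all lengths $m\equiv0\pmod{12n}$ for every $n$ \cite{Ch25}. For $n=2$, he showed that discrepancy at most $1/2$ is attained at every length \cite{Ch17}.

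The constructions of \cite{Ch08,Ch11,Ch25} all require $n$ to divide $m$ or $m+1$. The admissible lengths form $2^{\omega(n)}$ residue classes modulo $n$ or $2n$, where $\omega(n)$ is the number of prime factors of $n$, so that only two of these classes are concerned. Moreover, admissible lengths can be as small as about $\sqrt{2n}$, and none below $n-1$ is reached.

In this paper, we ask how closely a triangle of a prescribed size can be balanced. For a random sequence, the multiplicities fluctuate by about $m/\sqrt{2n}$. We prove the following results, in which all the constants are absolute.
\begin{itemize}
\item For every odd $n\geq3$ and every $m$, there is a sequence of length $m$ with discrepancy $O(\log n\log\log n)$. In fact, all the blocks of a single infinite sequence have this property. For even $n$, the bound has an additional term $O(m/n)$ (Theorem~\ref{thmmain}).
\item Every sequence of length $2n$ has a block with discrepancy at least $c\log n$ (Theorem~\ref{thmlower}). This order of magnitude is exact for infinitely many $n$ (Proposition~\ref{propfib}).
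\item If $n$ is prime to $6$, discrepancy $O(1)$ is attained at every admissible length $m\not\equiv1\pmod3$, however the prime factors of $n$ are shared between $m$ and $m+1$ (Theorem~\ref{thmbounded}).
\item If $n$ is an odd prime power, discrepancy at most $1$ is attained at every admissible length (Corollary~\ref{corpp}). If $n$ is an odd prime, there is a balanced sequence of length $n-1$ (Theorem~\ref{thmprime}).
\end{itemize}
These results do not determine all the pairs $(m,n)$ for which an exactly balanced sequence exists.

The paper is arranged as follows. Section 2 relates the discrepancy of doubly arithmetic triangles to continued fractions. Section 3 describes a family of Steinhaus triangles which can be cut into such triangles. Section 4 contains the upper and lower bounds for arbitrary lengths. In Section 5, admissibility is used to remove the logarithmic factors. Section 6 treats antisymmetric sequences and prime power moduli, and Section 7 lists the questions left open.

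\section{Generalities on the discrepancy}

Throughout the paper, the constants implied by $O(\cdot)$ are absolute. A \textit{block} of a sequence is a finite subsequence of consecutive terms.

\subsection{Multisets}

We identify a finite multiset $M$ of $\Zn$ with its multiplicity function $\m_M$, and we allow negative multiplicities. We set
$$
|M|=\sum_{x\in\Zn}\m_M(x),\qquad D(M)=\max_{x\in\Zn}\left|\m_M(x)-\frac{|M|}{n}\right|.
$$
Then $D(M\pm M')\leq D(M)+D(M')$, and $D$ is unchanged by the maps $x\mapsto c+ax$ with $a$ invertible. An arithmetic progression with invertible common difference has discrepancy at most $1$, whatever its length. If $M$ is a multiset of integers, $D_n(M)$ denotes the discrepancy of its reduction modulo $n$.

The next proposition serves only as a point of comparison.

\begin{prop}
If $X$ is uniformly distributed in $(\Zn)^m$, then each $\m_{\Delta X}(x)$ has mean $\lambda=\frac1n\binom{m+1}{2}$ and variance $\lambda\left(1-\frac1n\right)$.
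\end{prop}

\begin{proof}
Each entry is a linear form in consecutive variables $x_i,\ldots,x_j$, with coefficient $1$ at both ends. Of two distinct intervals, one has an endpoint outside the other. The entries are therefore uniform and pairwise independent.
\end{proof}

\subsection{Doubly arithmetic triangles}

For integers $g$ and $l\geq0$, we consider, as in \cite{Ch11}, the multiset of integers
$$
\DAT(g,l)=\left\{i+gj\ \middle|\ i,j\geq0,\ i+j\leq l-1\right\}.
$$
If the fractional part $\{\xi\}$ of a rational number $\xi$ has the continued fraction expansion $[0;a_1,\ldots,a_k]$ with $a_k\geq2$, we set $S(\xi)=a_1+\cdots+a_k$. We set $S(\xi)=0$ if $\xi$ is an integer. For $x\in\Z$, let
$$
B(x)=\left\{\frac xn\right\}-\frac{n-1}{2n}.
$$
The following lemma is a form of the classical estimate of Ostrowski and Koksma (see \cite[Chapter 2]{KN}).

\begin{lem}\label{lemsaw}
Let $c,g\in\Z$ and $h=\gcd(g,n)$. For every $J\geq0$, we have
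$$
\left|\sum_{j=0}^{J-1}B(c+jg)\right|\leq2S(g/n)+\frac12+\frac{(h-1)J}{2n}.
$$
\end{lem}

\begin{proof}
The summand has period $n/h$. If $c_0\in\{0,\ldots,h-1\}$ is the residue of $c$ modulo $h$, its mean over a period is $\frac1n\left(c_0-\frac{h-1}{2}\right)$. The complete periods thus contribute at most $\frac{(h-1)J}{2n}$ in absolute value. It remains to prove the bound $2S(g/n)+\frac12$ when $J<n/h$.

Let $\xi=\{g/n\}$, let $a/q$ be a convergent of $\xi$, and let $\theta$ be real. We have
$$
\sum_{j=0}^{q-1}\left(\{\theta+ja/q\}-\tfrac12\right)=\{q\theta\}-\tfrac12.
$$
Since $|\xi-a/q|\leq q^{-2}$, replacing $a/q$ by $\xi$ moves all the points in the same direction, each by less than $1/q$, and by less than $1/2$ in total. The points are spaced by $1/q$ modulo $1$, so at most one of them changes its integer part. Hence
$$
\left|\sum_{j=0}^{q-1}\left(\{\theta+j\xi\}-\tfrac12\right)\right|\leq2.
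$$
The denominators $1=q_0\leq q_1<\cdots<q_k=n/h$ of the convergents satisfy $q_{i+1}\leq(a_{i+1}+1)q_i$. Successive Euclidean divisions therefore write $J$ as a sum of at most $S(\xi)$ of these denominators. We apply the last inequality to each part. Replacing $\frac12$ by $\frac{n-1}{2n}$ changes the total by $\frac{J}{2n}<\frac12$.
\end{proof}

\begin{prop}\label{propdat}
Let $h=\gcd(g,n)$ and $h'=\gcd(g-1,n)$. Then
$$
D_n(\DAT(g,l))\leq2S\left(\frac gn\right)+2S\left(\frac{g-1}{n}\right)+1+\frac{(h+h'-2)l}{2n}.
$$
If $h=h'=1$ and $l\equiv0$ or $-1\pmod n$, then $D_n(\DAT(g,l))=0$.
\end{prop}

The last assertion is due to Chappelon \cite{Ch11}.

\begin{proof}
For fixed $j$, the elements $i+gj$ fill the interval from $gj$ to $(g-1)j+l-1$. The number of them congruent to $x$ is
$$
\left\lfloor\frac{(g-1)j+l-1-x}{n}\right\rfloor-\left\lfloor\frac{gj-1-x}{n}\right\rfloor.
$$
Summing over $j$, we find that the multiplicity of $x$ is
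$$
\frac1n\binom{l+1}{2}+\sum_{j=0}^{l-1}B(gj-1-x)-\sum_{j=0}^{l-1}B\big((g-1)j+l-1-x\big).
$$
The inequality follows from Lemma~\ref{lemsaw}. Both sums may be extended to $j=l$, since the two new terms are equal. Under the last hypothesis, they can thus be taken over complete periods, and they vanish.
\end{proof}

\section{Steinhaus triangles of interlaced arithmetic progressions}

We use coordinates in which the three sides of a triangle play the same role. For $N\in\Z$, let
$$
H_N=\left\{(u,v,w)\in\Z^3\ \middle|\ u+v+w=N\right\}.
$$
The elements of $H_N$ are called \textit{cells}. The \textit{class} of a cell is the residue $r\in\{0,1,2\}$ of $v-w$ modulo $3$. For a cell of class $r$, we have
\begin{equation}\label{eqclass}
u-v\equiv r+N,\qquad w-u\equiv r-N\pmod3.
\end{equation}

A function $b$ on $H_N$, with values in $\Z$ or $\Zn$, is a \textit{zero-sum function} if
\begin{equation}\label{eqrule}
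b(u+1,v,w)+b(u,v+1,w)+b(u,v,w+1)=0,\quad\forall(u,v,w)\in H_{N-1}.
\end{equation}
This is the symmetric form of Pascal's rule used in \cite{Ch25}. We attach to $b$ the sequence $Y_b=(y_v)_{v\in\Z}$, where $y_v=b(0,v,N-v)$. By induction on $u\geq0$, the term of index $v$ of $\partial^uY_b$ is $(-1)^ub(u,v,N-u-v)$. The Steinhaus triangle of the block $(y_t,\ldots,y_{t+m-1})$ is therefore
\begin{equation}\label{eqblock}
\left\{(-1)^ub(u,v,w)\ \middle|\ (u,v,w)\in H_N,\ u\geq0,\ v\geq t,\ w\geq N-t-m+1\right\}.
\end{equation}
When $N=m-1$, we write $X_b=(y_0,\ldots,y_{m-1})$. The cells of $\Delta X_b$ then form the set $T_m=H_{m-1}\cap\N^3$.

The next proposition gives, in these coordinates, the interlaced doubly arithmetic orbits of \cite{Ch11}. Sections 4 and 5 rest on choosing their parameters in terms of $n$ and $m$.

\begin{prop}\label{proplin}
Let $f(p,q)=\alpha p+\beta q$, and let $A_0,A_1,A_2$ satisfy
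\begin{equation}\label{eqA}
A_0+A_1+A_2=-(\alpha+\beta)N.
\end{equation}
Then the following is a zero-sum function on $H_N$:
$$
b(u,v,w)=\left\{
\begin{array}{ll}
f(v,w)+A_0&\text{on class }0,\\
f(u,v)+A_1&\text{on class }1,\\
f(w,u)+A_2&\text{on class }2.
\end{array}\right.
$$
\end{prop}

\begin{proof}
If $v-w\equiv r\pmod3$, the three cells in \eqref{eqrule} have classes $r$, $r+1$ and $r-1$, so each formula is used once. In the order of \eqref{eqrule}, the three increments by $1$ contribute $(0,\beta,\alpha)$ if $r=0$, $(\alpha,0,\beta)$ if $r=1$, and $(\beta,\alpha,0)$ if $r=2$. In each case, the sum is
$$
(\alpha+\beta)(u+v+w+1)+A_0+A_1+A_2=0.\qedhere
$$
\end{proof}

Let $\Theta_m=\{(p,q)\in\N^2\mid p+q\leq m-1\}$, and set
$$
u_0(p,q)=m-1-p-q,\qquad u_1(p,q)=p,\qquad u_2(p,q)=q.
$$

\begin{prop}\label{propunfold}
Let $N=m-1$ and let $b$ be as in Proposition~\ref{proplin}. Then
$$
\Delta X_b=\bigcup_{r=0}^{2}\left\{(-1)^{u_r(p,q)}\big(f(p,q)+A_r\big)\ \middle|\ (p,q)\in\Theta_m,\ p-q\equiv rm\ (\mathrm{mod}\ 3)\right\}.
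$$
The same union without the signs is the multiset $b(T_m)$.
\end{prop}

\begin{proof}
Take $(p,q)=(v,w)$, $(u,v)$ or $(w,u)$ according as $r=0$, $1$ or $2$. Each of these maps is a bijection from $T_m$ onto $\Theta_m$, under which $u=u_r(p,q)$. By \eqref{eqclass}, the cell has class $r$ exactly when $p-q\equiv rm\pmod3$.
\end{proof}

\section{Nearly balanced sequences of every length}

\begin{thm}\label{thmmain}
For every $n\geq3$, there is a doubly infinite sequence in $\Zn$ such that each of its blocks $X$, of any length $m\geq1$, satisfies
$$
D(\Delta X)=\left\{
\begin{array}{ll}
O(\log n\log\log n)&\text{if $n$ is odd},\\
O(\log n\log\log n+m/n)&\text{if $n$ is even}.
\end{array}\right.
$$
\end{thm}

The factor $\log n$ cannot be removed from this statement.

\begin{thm}\label{thmlower}
There is an absolute constant $c>0$ such that, for every $n\geq2$, every sequence of length $2n$ in $\Zn$ has a block $X$ with $D(\Delta X)\geq c\log n$.
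\end{thm}

For Theorem~\ref{thmmain}, we need a number $g$ for which both sums of partial quotients in Proposition~\ref{propdat} are small. The same need arises, for a single fraction, in the method of good lattice points \cite{KN}. We use the concentration inequality of Aistleitner, Borda and Hauke \cite{ABH}: for $n\geq3$ and $0<t\leq\log n$, the number of invertible $a\in\Zn$ such that
\begin{equation}\label{eqABH}
\left|S(a/n)-\frac{12}{\pi^2}\log n\log\log n\right|\geq t\log n
\end{equation}
is $O(\varphi(n)/t)$, where $\varphi$ is Euler's function. Let $\ell(n)=\log(n+2)\log\log(n+2)$.

\begin{lem}\label{lemg}
For every $n\geq1$, there is an integer $g\equiv-1\pmod6$ such that
$$
\gcd(g,n)=1,\qquad\gcd(g-1,n)=\gcd(2,n),\qquad S\left(\frac gn\right)+S\left(\frac{g-1}{n}\right)=O(\ell(n)).
$$
\end{lem}

\begin{proof}
For bounded $n$, we take $g=-1$. Suppose that $n$ is large, and let $G$ be the set of residues $g$ modulo $n$ satisfying the two conditions on greatest common divisors. By the Chinese remainder theorem and the identity $\frac{p-2}{p-1}=\left(1-\frac1p\right)\left(1-\frac{1}{(p-1)^2}\right)$, we have
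$$
|G|\geq\frac{\varphi(n)}{2}\prod_{\substack{p\mid n\\p\text{ odd prime}}}\frac{p-2}{p-1}\geq\frac{\varphi(n)^2}{4n}\geq\frac{c_0\,\varphi(n)}{\log\log n},
$$
with $c_0>0$ absolute. Let $n_0=n/\gcd(2,n)$. As $g$ runs over $G$, the fractions $(g-1)/n$ are distinct modulo $1$ and have reduced denominator $n_0$.

We apply the inequality of \cite{ABH} to the denominators $n$ and $n_0$, with $t=C\log\log n$. If $C$ is a large enough absolute constant, fewer than $|G|$ elements of $G$ give a fraction satisfying \eqref{eqABH}. Any other $g\in G$ satisfies the required bound. Finally, every element of $G$ is congruent to $-1$ modulo $\gcd(n,6)$, so it has an integer representative congruent to $-1$ modulo $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $d=\gcd(n,6)$ and $n'=n/d$, and let $g$ be given by Lemma~\ref{lemg} for the modulus $n'$. We apply Proposition~\ref{proplin} over $\Z$, with
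$$
N=-1,\qquad f(p,q)=p+gq,\qquad(A_0,A_1,A_2)=(1+g,\,1,\,-1).
$$
We show that the reduction of $Y_b$ modulo $n$ has the required property. Let $M$ be the multiset of integers \eqref{eqblock} attached to a block of length $m$.

\medskip
\noindent\textbf{Step (1):} Reduction to the modulus $d$.

Split the cells of $M$ into $36$ parts, according to $(u,v)$ modulo $6$. On each part, the class and the sign $(-1)^u$ are constant. In each of the coordinate systems $(p,q)=(v,w)$, $(u,v)$ and $(w,u)$, the cells of $M$ form a translate of $\Theta_m$. A part is thus a set of points $(p_0+6i,q_0+6j)$ with $i,j\geq0$ and $i+j\leq l-1$, for some $l\leq m$. Its entries form a multiset
$$
c\pm6\,\DAT(g,l),\qquad c\in\Z.
$$

The map $y\mapsto c\pm6y$ induces a bijection from $\Z/n'\Z$ onto the coset $c+d\,\Zn$. Consequently, the multiplicity of $x\in\Zn$ in this part is $0$ if $x\not\equiv c\pmod d$, and otherwise differs from $\frac{1}{n'}\binom{l+1}{2}$ by at most $D_{n'}(\DAT(g,l))$. The main terms of the $36$ parts add up to $1/n'$ times the number of elements of $M$ congruent to $x$ modulo $d$. Hence
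\begin{equation}\label{eqsplit}
D_n(M)\leq36\max_{l\leq m}D_{n'}(\DAT(g,l))+\frac{D_d(M)}{n'}.
\end{equation}
By Proposition~\ref{propdat} and the choice of $g$, the first term is $O(\ell(n))$ for odd $n$, and $O(\ell(n)+m/n)$ for even $n$.

\medskip
\noindent\textbf{Step (2):} We have $D_3(M)=O(1)$.

Since $g\equiv-1\pmod6$, the values of $b$ on the classes $0$, $1$ and $2$ are congruent modulo $6$ to
\begin{equation}\label{eqsix}
v-w,\qquad u-v+1,\qquad w-u-1.
\end{equation}
By \eqref{eqclass} with $N=-1$, it follows that $b\equiv v-w=u+2v+1\pmod3$ on every cell. Splitting the cells according to the parities of $u$ and $v$, we write $M$ modulo $3$ as a union of four multisets $c\pm2\,\DAT(2,l)$. Each has bounded discrepancy by Proposition~\ref{propdat}. For odd $n$, we have $d=1$ or $3$, and \eqref{eqsplit} gives the result.

\medskip
\noindent\textbf{Step (3):} We have $D_6(M)=O(m)$.

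Consider six consecutive cells of the row $u$. They include two cells of each class, at distance $3$ from each other. By \eqref{eqsix}, the cells of classes $1$ and $2$ give the residues $1,2,4,5$ modulo $6$ once each, whatever the sign $(-1)^u$. The two cells of class $0$ both give $3(u+1)$. Two such groups of six cells, taken in consecutive rows, therefore contain each residue twice. So the union of two consecutive rows has bounded discrepancy modulo $6$, and $D_6(M)=O(m)$.

It follows that $D_2(M)=O(m)$ as well, and \eqref{eqsplit} gives the result for even $n$.
\end{proof}

The lower bound comes from a theorem of Schmidt \cite{Sc}: there is an absolute constant $c_1>0$ such that every set $P$ of $K\geq1$ points in $[0,1)^2$ satisfies
$$
\sup_{0\leq s,t\leq1}\Big|\,\big|P\cap([0,s)\times[0,t))\big|-Kst\,\Big|\geq c_1\log K.
$$

\begin{proof}[Proof of Theorem \ref{thmlower}]
Let $(x_1,\ldots,x_{2n})$ be the sequence, and let $E$ be the largest discrepancy of the triangle of one of its blocks. Blocks of length $1$ show that $E\geq\frac12$. We may therefore assume that $n$ is large, and also that $E\leq n/6$.

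For $i\leq j$, let $y_{i,j}$ be the unique term of $\partial^{j-i}(x_i,\ldots,x_j)$. For $0\leq a,a'\leq n$, the multiset $\{y_{i,j}\mid n-a<i\leq n<j\leq n+a'\}$ is equal to
$$
\Delta(x_{n-a+1},\ldots,x_{n+a'})-\Delta(x_{n-a+1},\ldots,x_n)-\Delta(x_{n+1},\ldots,x_{n+a'}).
$$
The multiplicity of $0$ in it thus differs from $aa'/n$ by at most $3E$. Let
$$
P=\left\{\left(\frac{n-i}{n},\frac{j-n-1}{n}\right)\ \middle|\ 1\leq i\leq n<j\leq2n,\ y_{i,j}=0\right\},\qquad K=|P|.
$$
Taking $a=a'=n$, we get $|K-n|\leq3E$, so that $K\geq n/2$. Taking $a=\lceil ns\rceil$ and $a'=\lceil nt\rceil$, for which $|aa'/n-nst|\leq2$, we get
$$
\Big|\,\big|P\cap([0,s)\times[0,t))\big|-Kst\,\Big|\leq6E+2.
$$
Schmidt's theorem now gives $6E+2\geq c_1\log(n/2)$.
\end{proof}

For some moduli, the upper and lower bounds have the same order. Let $F_k$ denote the $k$th Fibonacci number.

\begin{prop}\label{propfib}
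If $n=F_{2k+1}\geq5$ is odd, then Theorem~\ref{thmmain} holds with the bound $O(\log n)$.
\end{prop}

\begin{proof}
Take $g\equiv F_{2k}\pmod n$. Cassini's identity gives $g^2\equiv-1\pmod n$. Hence $n$ is prime to $6$, and $g$ and $g\pm1$ are invertible. By \eqref{eqsplit} and Proposition~\ref{propdat}, it suffices to bound the partial quotients of $g/n$ and $(g-1)/n$, since there are $O(\log n)$ of them.

Let $\|\cdot\|$ be the distance to the nearest integer. We recall that a reduced fraction $\xi$ with denominator $n$ and largest partial quotient $K$ satisfies
$$
\frac{1}{K+2}\leq\min_{0<q<n}q\|q\xi\|\leq\frac1K.
$$
For $\xi=g/n$ we have $K=2$. So $|qy|\geq n/4$ whenever $y\equiv gq\pmod n$ and $n\nmid q$. The pair $(q+y,y-q)$ satisfies the same conditions as $(q,y)$, whence $|y^2-q^2|\geq n/4$.

If $|y-q|\geq|y|/2$, then $|q(y-q)|\geq n/8$. Otherwise $|y+q|\leq3|q|$, and $|q(y-q)|\geq n/12$. Thus $q\|q(g-1)/n\|\geq1/12$ for $0<q<n$, and the partial quotients of $(g-1)/n$ are at most $12$.
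\end{proof}

\section{Bounded discrepancy for admissible lengths}

Theorem~\ref{thmlower} does not prevent a better bound for a sequence adapted to one length. We now obtain such a bound from the congruence $m(m+1)\equiv0\pmod n$.

\begin{thm}\label{thmbounded}
Let $n$ be prime to $6$, and let $m\not\equiv1\pmod3$ be admissible. Then there is a sequence $X$ of length $m$ in $\Zn$ with
$$
D(\Delta X)=O(1).
$$
If moreover $m\equiv0$ or $3\pmod4$, then all but $O(m)$ elements of $\Zn$ occur in $\Delta X$ exactly $\frac1n\binom{m+1}{2}$ times.
\end{thm}

The second assertion is of interest when $m$ is small compared with $n$.

The idea is that the minus signs in Proposition~\ref{propunfold} turn half of the triangle upside down. For suitable constants $A_r$, the two halves fit together into a square, and for suitable $f$ the image of this square is almost an arithmetic progression. This last step is a finite analogue of the construction of parallelograms with bounded remainder for rotations of the torus; see \cite{GL} and the references therein.

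We introduce the lattice
$$
\Lambda=\left\{(p,q)\in\Z^2\ \middle|\ p\equiv q\ (\mathrm{mod}\ 3)\right\},
$$
and we begin with the choice of $f$.

\begin{lem}\label{lemrel}
Let $m$ and $n$ be as in Theorem~\ref{thmbounded}. There are a form $f(p,q)=\alpha p+q$ with values in $\Zn$, and vectors $R=(L,e)$ and $R'$ in $\Lambda$, such that:
\begin{enumerate}
\item[(i)] $\alpha$, $\alpha-1$ and $L$ are invertible modulo $n$;
\item[(ii)] $f(R)=f(R')=0$ and $\det(R,R')=m(m+1)$;
\item[(iii)] $L$ is even, $|e|\in\{2,6\}$, $L=m+O(1)$ and $R'=(0,m)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m(m+1)=\mu(\mu+\varepsilon)$, where $\mu\in\{m,m+1\}$ is divisible by $3$ and $\varepsilon=\pm1$. We take
$$
\begin{array}{|c|c|c|c|}
\hline
&\alpha&R&R'\\
\hline
\mu\text{ odd}&2-\varepsilon\mu&(\mu+3\varepsilon,\,-6\varepsilon)&(\varepsilon,\,\mu-2\varepsilon)\\
\mu\text{ even}&\varepsilon\mu-1&(\mu+2\varepsilon,\,2\varepsilon)&(-\varepsilon,\,\mu-\varepsilon)\\
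\hline
\end{array}
$$
Both vectors lie in $\Lambda$ because $3$ divides $\mu$, and (iii) is clear. Over $\Z$, we find
$$
f(R)=\pm\mu(\mu+\varepsilon),\qquad f(R')=0,\qquad\det(R,R')=\mu(\mu+\varepsilon),
$$
which proves (ii). Modulo each prime factor of $n$, we have $\mu\equiv0$ or $-\varepsilon$. Each of $\alpha$, $\alpha-1$ and $L$ is then congruent to $\pm1$, $\pm2$ or $\pm3$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbounded}]
We may assume that $m\geq10$. Let $N=m-1$, and let $f$, $R$ and $R'$ be given by Lemma~\ref{lemrel}.

Let $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$ be the sublattices of $\Lambda$ on which $p+q$, $p$ and $q$, respectively, are even. They are distinct and of index $2$ in $\Lambda$, so their sum is $\Lambda$. Each of them contains $6\Z^2$ and $R$. The points $(p,q)$ with $p-q\equiv rm\pmod3$ form two cosets of $\Lambda_r$: the coset $\Lambda_r^+$ on which $u_r$ is even, and the coset $\Lambda_r^-$ on which $u_r$ is odd.

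\medskip
\noindent\textbf{Step (1):} Choice of the constants $A_r$.

The set $\Lambda_r^++\Lambda_r^-$ is a coset of $\Lambda_r$ on which $p-q\equiv2rm\pmod3$. The sum of these three sets is a coset of $\Lambda$ on which $p-q\equiv0\pmod3$, so it is $\Lambda$ itself. We can therefore find $\sigma_r\in\Lambda_r^++\Lambda_r^-$ with
$$
\sigma_0+\sigma_1+\sigma_2=(2N,2N)+R+R'.
$$
We change $\sigma_1$ and $\sigma_2$ by elements of $6\Z^2$, compensating in $\sigma_0$, so that both are equal to $(N,N)+O(1)$. By (iii), the same is then true of $\sigma_0$. We set
$$
A_r=-2^{-1}f(\sigma_r).
$$
By (ii), we have $A_0+A_1+A_2=-f(N,N)$, which is \eqref{eqA}. Let $b$ be the function of Proposition~\ref{proplin}, and let $X=X_b$.

\medskip
\noindent\textbf{Step (2):} From triangles to squares.

The map $z\mapsto\sigma_r-z$ sends $\Lambda_r^-$ onto $\Lambda_r^+$, and
$$
-\big(f(z)+A_r\big)=f(\sigma_r-z)+A_r.
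$$
For a finitely supported function $W:\Z^2\to\Z$, let $\Phi_r(W)$ be the multiset of $\Zn$ obtained by taking $f(z)+A_r$ with multiplicity $W(z)$, for each $z\in\Lambda_r^+$. By Proposition~\ref{propunfold},
\begin{equation}\label{eqPhi}
\Delta X=\sum_{r=0}^2\Phi_r\left(\mathbf{1}_{\Theta_m}+\mathbf{1}_{\sigma_r-\Theta_m}\right).
\end{equation}

By a \textit{segment}, we mean a set of $O(m)$ consecutive points of $\Z^2$ in one of the directions $(1,0)$, $(0,1)$ and $(1,-1)$. We call $W$ \textit{negligible} if it is a sum of $O(1)$ terms $\pm\mathbf{1}_I$, where each $I$ is a segment. The multiset $\Phi_r(\mathbf{1}_I)$ is a union of at most six arithmetic progressions with common difference $6\alpha$, $6$ or $6(\alpha-1)$, and these differences are invertible. If $W$ is negligible, it follows that
\begin{equation}\label{eqneg}
D(\Phi_r(W))=O(1),\qquad\sum_{x\in\Zn}\left|\m_{\Phi_r(W)}(x)\right|=O(m).
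\end{equation}

The sets $\Theta_m$ and $(N,N)-\Theta_m$ cover the square $Q=\{0,\ldots,N\}^2$ and overlap in one segment. Translating the second set by a bounded vector changes its indicator by a negligible function. Hence $\mathbf{1}_{\Theta_m}+\mathbf{1}_{\sigma_r-\Theta_m}-\mathbf{1}_Q$ is negligible.

Now let $\psi(p,q)=Lq-ep$, and consider the parallelogram
$$
P=\left\{(p,q)\in\Z^2\ \middle|\ 0\leq p<L,\ 0\leq\psi(p,q)<m(m+1)\right\}.
$$
For $0\leq p<L$ we have $|ep/L|\leq6$, and $m(m+1)/L=N+O(1)$. So $P$ agrees with $\{0,\ldots,L-1\}\times\{0,\ldots,N\}$ outside $O(1)$ horizontal lines, and each of these lines meets $P$ in a segment. This rectangle differs from $Q$ by $O(1)$ vertical segments. Hence $\mathbf{1}_Q-\mathbf{1}_P$ is negligible too.

\medskip
\noindent\textbf{Step (3):} The image of the parallelogram.

Write $\psi(\Lambda_r)=\kappa\Z$ with $\kappa>0$. Since $\psi(6,0)=-6e$, the integer $\kappa$ divides $36$. The kernel of $\psi$ in $\Lambda_r$ is infinite cyclic and contains $\Z R$ with an index $s$ dividing $e$, so $s\leq6$. The strip $0\leq p<L$ is a system of representatives of $\Z^2/\Z R$. On the points of $\Lambda_r^+$ in this strip, $\psi$ therefore takes each value of a certain coset of $\kappa\Z$ exactly $s$ times, and no other value.

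The relation $f(R)=0$ reads $e\equiv-\alpha L\pmod n$, so that $\psi\equiv Lf\pmod n$. Thus $\Phi_r(\mathbf{1}_P)$ consists of $s$ copies of an arithmetic progression with invertible common difference $\kappa L^{-1}$. Its discrepancy is at most $6$. Together with \eqref{eqPhi} and \eqref{eqneg}, this proves that $D(\Delta X)=O(1)$.

Suppose finally that $4$ divides $m(m+1)$. Since $2R'\in\Lambda_r$ and $\psi(R')=m(m+1)$, the integer $\kappa$ divides $2m(m+1)$. As it also divides $36$, it divides $m(m+1)$. The progression then has exactly $m(m+1)/\kappa$ terms, and this number is a multiple of $n$. So each $\Phi_r(\mathbf{1}_P)$ is balanced, and \eqref{eqneg} gives
$$
\sum_{x\in\Zn}\left|\m_{\Delta X}(x)-\frac1n\binom{m+1}{2}\right|=O(m).
$$
The terms of this sum are integers, so only $O(m)$ of them are non-zero.
\end{proof}

\section{The antisymmetric case}

When $n$ is an odd prime power, the admissible lengths are those congruent to $0$ or $-1$ modulo $n$. For every odd $n$, balanced sequences of all lengths $m\equiv0\pmod n$ are constructed in \cite{Ch11}. We treat the other class.

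\begin{thm}\label{thmanti}
Let $n$ be odd and let $m\equiv-1\pmod n$. There is a sequence $X$ of length $m$ in $\Zn$ with $D(\Delta X)=0$ if $3\nmid m$, and with $D(\Delta X)\leq1$ if $3\mid m$.
\end{thm}

For the smallest admissible length and a prime modulus, the error can always be removed. Here the interlaced arithmetic progressions are replaced by interlaced quadratic polynomials.

\begin{thm}\label{thmprime}
For every odd prime $p$, there is a balanced sequence of length $p-1$ in $\Z/p\Z$.
\end{thm}

As in \cite{Ch08,Ch25}, antisymmetry allows us to ignore the signs in \eqref{eqblock}.

\begin{lem}\label{lemanti}
Let $b$ be a zero-sum function on $H_{m-1}$ such that $b(u,w,v)=-b(u,v,w)$ for every cell. Then $\Delta X_b=b(T_m)$ as multisets.
\end{lem}

\begin{proof}
Exchanging $v$ and $w$ permutes the cells of each row of $T_m$. The multiset of values of $b$ on a row is therefore invariant under multiplication by $-1$.
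\end{proof}

\begin{proof}[Proof of Theorem \ref{thmanti}]
We may assume that $n>1$. We apply Proposition~\ref{proplin} with $N=m-1$, $f(p,q)=p-q$ and $(A_0,A_1,A_2)=(0,A,-A)$. The exchange of $v$ and $w$ preserves class $0$ and swaps classes $1$ and $2$, so the hypothesis of Lemma~\ref{lemanti} holds.

\medskip
\noindent\textbf{1st Case: $3\nmid m$.} We take $A=0$. The three residues $rm$ are distinct modulo $3$. By Proposition~\ref{propunfold}, $\Delta X_b$ is the reduction of $\DAT(-1,m)$, which is balanced by Proposition~\ref{propdat}.

\medskip
\noindent\textbf{2nd Case: $m=3s$.} Here $n$ is prime to $6$. We take $A=1$. For $|j|\leq s$, the number of points of $\Theta_m$ with $p-q=3j$ is
$$
\nu_j=\left\lfloor\frac{m+1-3|j|}{2}\right\rfloor,
$$
and we set $\nu_j=0$ for $|j|>s$. Let $z\neq1$ be a complex $n$th root of unity, and let $\gamma=z+1+z^{-1}$. By Proposition~\ref{propunfold},
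$$
F(z):=\sum_{x\in\Zn}\m_{\Delta X_b}(x)z^x=\gamma\sum_j\nu_jz^{3j}.
$$
The difference $\nu_{j-1}-\nu_{j+1}$ is an odd function of $j$. It equals $3$ for $1\leq j<s$, it equals $2$ for $j=s$, and it vanishes for $j>s$. Since $z^{3s}=z^{-1}$, we have
$$
\sum_{j=1}^{s-1}\left(z^{3j}-z^{-3j}\right)=\frac{z^{-1}-z^3-1+z^4}{z^3-1}=\frac{z^2-z^{-2}}{\gamma}.
$$
Hence $(z^3-z^{-3})F(z)=3(z^2-z^{-2})-2\gamma(z-z^{-1})$. Dividing by $z-z^{-1}$, we obtain
$$
(z^2+1+z^{-2})F(z)=z-2+z^{-1}.
$$

Let $\delta(x)=\m_{\Delta X_b}(x)-\frac1n\binom{m+1}{2}$. With $\sum_x\delta(x)z^x$ in place of $F(z)$, the last identity holds at every $n$th root of unity, including $z=1$. It is equivalent to
\begin{equation}\label{eqdelta}
\delta(x-2)+\delta(x)+\delta(x+2)=\left\{
\begin{array}{rl}
-2&\text{if }x=0,\\
1&\text{if }x=\pm1,\\
0&\text{otherwise}.
\end{array}\right.
\end{equation}
This system has a unique solution, because $z^2+1+z^{-2}$ does not vanish at any $n$th root of unity. Let $h=(n-1)/2$. We claim that the solution is given, for $0\leq y\leq h$, by
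$$
\delta(\pm2y)=0,\ -1,\ 1\qquad\text{according as}\qquad y\equiv0,\ 1,\ 2\pmod3.
$$
Indeed, \eqref{eqdelta} is clear at $x=\pm2y$ for $0\leq y<h$. At $x=\pm2h=\mp1$, its left-hand side is $\delta(2h-2)+2\delta(2h)$. This equals $1$, since $h\equiv0$ or $2\pmod3$. Therefore $|\delta|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprime}]
The case $p=3$ is contained in Theorem~\ref{thmanti}. Let $p\geq5$ and $m=p-1$. On $H_{m-1}$, we define
$$
b(u,v,w)=\left\{
\begin{array}{ll}
(u+1)(v-w)&\text{on class }0,\\
(v+1)(w-u)&\text{on class }1,\\
(w+1)(u-v)&\text{on class }2.
\end{array}\right.
$$
Let $(u,v,w)\in H_{m-2}$, so that $u+v+w+3=p$. According as $v-w\equiv0$, $1$ or $2\pmod3$, the sum in \eqref{eqrule} is
$$
\begin{array}{lcr}
(u+2)(v-w)+(v+2)(w-u)+(w+2)(u-v)&=&0,\\
(v+1)(w-u-1)+(w+1)(u-v-1)+(u+1)(v-w-1)&=&-p,\\
(w+1)(u-v+1)+(u+1)(v-w+1)+(v+1)(w-u+1)&=&p.
\end{array}
$$
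So $b$ is a zero-sum function modulo $p$. It also satisfies $b(u,w,v)=-b(u,v,w)$, whence $\Delta X_b=b(T_m)$ by Lemma~\ref{lemanti}.

Let $\rho(u,v,w)=(v,w,u)$ and $G(u,v,w)=(u+1)(v-w)$. On class $r$, we have $b=G\circ\rho^r$. By \eqref{eqclass}, the permutation $\rho$ of $T_m$ lowers the class by $m-1$. So $\rho^r$ maps class $r$ onto class $r(2-m)$. These three classes are distinct, because $m\not\equiv2\pmod3$. Therefore
$$
\Delta X_b=G(T_m).
$$

Let $I_l=\{1-l,3-l,\ldots,l-1\}$. On the row $u=k-1$, where $1\leq k\leq p-1$, the function $G$ takes the values $kI_{p-k}$. Since $-I_k=I_k$, the rows corresponding to $k$ and $p-k$ together give $k(I_{p-k}\cup I_k)$ modulo $p$. The sets $I_{p-k}$ and $p+I_k$ join into an arithmetic progression of length $p$ and common difference $2$. These two rows thus contain each residue exactly once, and $X_b$ is balanced.
\end{proof}

\begin{cor}\label{corpp}
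Let $n$ be an odd prime power. For every admissible length $m$, there is a Steinhaus triangle of size $m$ in $\Zn$ in which every multiplicity differs from $\frac1n\binom{m+1}{2}$ by at most $1$. There is a balanced one, except possibly when $3$ divides $m$, $n$ divides $m+1$, and $m+1$ is composite.
\end{cor}

\begin{proof}
The lengths $m\equiv0\pmod n$ are covered by \cite{Ch11}, and the lengths $m\equiv-1\pmod n$ by Theorem~\ref{thmanti}. If $n$ divides $m+1$ and $m+1$ is prime, then $n=m+1$ and Theorem~\ref{thmprime} applies.
\end{proof}

\section{Concluding remarks and open subproblems}

For odd $n$, Molluzzo's problem has a positive answer at every length once an error $O(\log n\log\log n)$ is allowed. The counterexamples modulo $15$ and $21$ show that some error must be allowed. Theorem~\ref{thmlower} concerns all the blocks of a sequence at once, and gives no obstruction for a single length. Theorem~\ref{thmbounded} and Corollary~\ref{corpp} therefore suggest the following corrected form of the problem.

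\begin{prob2}
Is there an absolute constant $C$ such that, for every $n$ and every admissible $m$, some sequence of length $m$ in $\Zn$ generates a triangle of discrepancy at most $C$? Can one take $C=1$?
\end{prob2}

Two more specific questions arise from our results.

\begin{prob2}
Can the factor $\log\log n$, and the term $m/n$ for even $n$, be removed from Theorem~\ref{thmmain}?
\end{prob2}

\begin{prob2}
Let $p\geq5$ be prime. Is there a balanced sequence of length $kp-1$ in $\Z/p\Z$ for every $k\geq2$ with $kp\equiv1\pmod3$?
\end{prob2}

By Corollary~\ref{corpp} and Harborth's theorem, a positive answer to Problem 3 would settle Molluzzo's problem for all prime moduli.

\end{document}
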